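\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\ep{\varepsilon}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cx{{\mathbb C}}
\def\O{{\mathcal O}}
\DeclareMathOperator{\Aut}{Aut}

\addtocounter{section}{1}

\begin{document}

\title{\bf The Spin Hurwitz Recursions by Cutting and Regluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spin Hurwitz numbers are signed counts of covers of a curve with a theta characteristic. We give a short topological proof of the recursion formulas of Lee and Parker for these numbers. Cut the target along a circle, and consider all ways of regluing a cover of the cut surface. If every boundary circle of the cover has odd degree, all regluings have the same sign. If one has even degree, turning it by one sheet reverses the sign, so the regluings cancel. Both facts are read off from the classical formula for the parity of a theta characteristic as an Arf invariant.
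\end{abstract}

\vspace{5mm}

Hurwitz numbers count the branched covers of a compact connected complex curve $D$. Mark points $z^1,\dots,z^k\in D$, with $k\geq 0$, and choose partitions $m^1,\dots,m^k$ of $d$. The covers in question are the degree $d$ maps $f:C\to D$, with $C$ possibly disconnected, that have ramification profile $m^i$ over $z^i$ and no other branching. Each is counted with weight $1/|\Aut(f)|$.

A theta characteristic $N$ on $D$, with $N^2=K_D$, adds a sign to this count. For a partition $m=(m_1,\dots,m_\ell)$, put $|m|=\prod m_j$ and let $m!$ be the number of permutations of the parts that preserve their sizes. Call $m$ {\em odd} if all its parts are odd, and {\em even} otherwise. When every $m^i$ is odd, the ramification divisor ${\mathcal R}_f$ is divisible by two, and $N_f=f^*N\otimes\O(\frac12{\mathcal R}_f)$ is a theta characteristic on $C$. The {\em spin Hurwitz number} is the sum over isomorphism classes of covers
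\begin{equation}\label{defH}
H^{h,p}_{m^1,\dots,m^k}\ =\ \sum_f\frac{\ep(f)}{|\Aut(f)|},
\qquad\text{where}\quad \ep(f)=(-1)^{h^0(C,N_f)}.
\end{equation}
As the notation records, it depends on $(D,N)$ and the marked points only through the genus $h$ and the {\em parity} $p=h^0(D,N)\bmod 2$. We write $p$ additively and call $(h,p)$ the {\em type} of $(D,N)$. Every type occurs except $(0,1)$.

These numbers were introduced by Eskin, Okounkov and Pandharipande \cite{EOP}, who computed them for type $(1,1)$. Lee and Parker proved the following formulas \cite[Theorem 1.1]{LP} and used them to find the dimension zero Gromov--Witten invariants of K\"ahler surfaces.

\begin{theorem}\label{Main}
Let $m^1,\dots,m^k$ be odd partitions of $d>0$.
\begin{itemize}
\item[(a)] Suppose that $(h,p)=(h_1+h_2,\,p_1+p_2)$, where $(h_1,p_1)$ and $(h_2,p_2)$ are types of spin curves. Then for $0\leq k_0\leq k$,
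$$
H^{h,p}_{m^1,\dots,m^k}\ =\ \sum_{m\ \mathrm{odd}}|m|\,m!\;
H^{h_1,p_1}_{m^1,\dots,m^{k_0},m}\;H^{h_2,p_2}_{m,m^{k_0+1},\dots,m^k}.
$$
\item[(b)] Suppose that $h\geq 2$ or $(h,p)=(1,0)$. Then
$$
H^{h,p}_{m^1,\dots,m^k}\ =\ \sum_{m\ \mathrm{odd}}|m|\,m!\;H^{h-1,p}_{m,m,m^1,\dots,m^k}.
$$
\end{itemize}
In both formulas $m$ runs over the odd partitions of $d$.
\end{theorem}

Our purpose is to prove Theorem~\ref{Main} by the cutting argument that is used for ordinary Hurwitz numbers. The proof treats (a) and (b) together and has three steps.

\medskip
\noindent{\sc Step 1:} {\bf Parity from closed curves.} By the work of Atiyah \cite{A} and Johnson \cite{J}, parity is a sum $\sum q(a_i)q(b_i)$ over a standard basis of curves. Section~\ref{section2} recalls this formula and applies it to covers. It is the only result about spin structures that we quote.

\medskip
\noindent{\sc Step 2:} {\bf Cutting and gluing.} In Section~\ref{section3} we cut $D$ along a circle $\gamma$. A cover of the cut surface with profile $m$ on both boundary circles can be reglued in $|m|\,m!$ ways. The theorem is thereby reduced to finding the signs of these regluings.

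\medskip
\noindent{\sc Step 3:} {\bf Signs and cancellation.} A circle $\alpha$ of degree $n$ over $\gamma$ has $q(\alpha)=n+1$. If $n$ is odd, cutting along $\alpha$ does not affect the parity (Section~\ref{section4}). If $n$ is even, we can take $a_1=\alpha$. Turning $\alpha$ by one sheet then changes $q(b_1)$ and no other value, so it changes the parity (Section~\ref{section5}).

\medskip
Section~\ref{section6} illustrates the cancellation on a torus.

\medskip
The proof in \cite{LP} constructs algebraic families of maps and analyzes the low eigenspaces of perturbed $\overline\partial$-operators on them. Gunningham \cite{G} obtains the formulas from a fully extended spin topological quantum field theory, built by averaging a parity theory over covers. His gluing law for that parity theory already rests on the Arf invariant. The formulas can also be deduced from his expression for (\ref{defH}) in terms of characters of the Sergeev group; see \cite{L}. The recent tropical treatment of Cobigo and Hahn \cite{CH} builds on the degeneration of \cite{LP}. The argument below needs no degenerations, estimates, field theories or characters.

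The mechanism in Step 3 is known in the study of abelian differentials, where Kontsevich and Zorich \cite{KZ} computed parities from winding numbers. The closest precedent we know is Wong's analysis \cite{W} of multi-scale differentials: a vanishing cycle of odd enhancement contributes nothing to the parity, while at an edge of even enhancement the prong-matchings divide equally between the two parities. The winding number calculation in Section~\ref{section5} is a case of the twist-linearity of Humphries and Johnson \cite{HJ}, in the fractional form that appears in \cite{CS}. What is added here is the observation that these ideas, applied to the regluings of a cover, give the whole of Theorem~\ref{Main}.

\section{Parity as an Arf invariant}\label{section2}

All surfaces are smooth and oriented, and they may be disconnected. Let $T^\circ S$ be the bundle of non-zero tangent vectors of a surface $S$. A {\em spin structure} on $S$ is a class $\xi\in H^1(T^\circ S;\Z_2)$ that is non-zero on every fiber. For example, a theta characteristic $N$ defines the spin structure $\xi_N$ that classifies the double cover $N^{-1}\setminus 0\to T^\circ S$, $v\mapsto v^2$. The velocity $\dot c$ of an immersed closed curve $c$ is a loop in $T^\circ S$, and we set
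$$
w(c)=\xi(\dot c)\in\Z_2,\qquad\text{and}\qquad q(c)=w(c)+1\quad\text{when $c$ is simple.}
$$

Suppose that $S$ is closed, and let $g$ be the sum of the genera of its components. A {\em standard basis} is a family of simple closed curves $a_1,b_1,\dots,a_g,b_g$ in which each $a_i$ crosses $b_i$ once, transversally, and there are no other intersections. By the classification of surfaces, a non-separating simple closed curve $\alpha$ is the curve $a_1$ of some standard basis, and a separating one is disjoint from some standard basis. In both cases the basis can be made to avoid any finite subset of $S\setminus\alpha$.

\begin{theorem}[Atiyah \cite{A}, Johnson \cite{J}]\label{AJ}
Let $S$ be a closed surface.
\begin{itemize}
\item[(a)] For each spin structure, $q(c)$ depends only on $[c]\in H_1(S;\Z_2)$, and $q(c)=0$ if $c$ is separating. The values of $q$ on a standard basis can be prescribed arbitrarily, and they determine the spin structure.
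\item[(b)] The Arf invariant
\begin{equation}\label{Arf}
P(S,\xi)\ =\ \sum_{i=1}^g q(a_i)\,q(b_i)\ \in\ \Z_2
\end{equation}
is independent of the standard basis.
\item[(c)] For any complex structure on $S$ inducing its orientation, every spin structure is $\xi_N$ for a unique theta characteristic $N$, and $h^0(S,N)\equiv P(S,\xi_N)\pmod 2$.
\end{itemize}
\end{theorem}

The references treat connected surfaces; the general case follows by adding over components. We call $P(S,\xi)$ the parity of $\xi$.

\begin{lemma}\label{extend}
A spin structure on the complement of a point extends over that point if and only if $w=1$ on a small circle around it. The extension is unique.
\end{lemma}

\begin{proof}
Over a punctured coordinate disk $\Delta^*$ we have $T^\circ\Delta^*=\Delta^*\times\cx^*$. The double cover classified by $\xi$ extends to $\Delta\times\cx^*$ exactly when $\xi$ vanishes on the loop $(re^{i\theta},1)$. The velocity of the circle $re^{i\theta}$ is homologous to the sum of this loop and a fiber loop, and $\xi=1$ on the latter. Uniqueness holds because every loop in $T^\circ S$ can be pushed off a single fiber.
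\end{proof}

By the Riemann existence theorem, the covers in (\ref{defH}) are the $d$-sheeted covering spaces of $D\setminus\{z^i\}$ with the given profiles, completed by adding a point to each end. The automorphism groups are the same in both descriptions. From now on we use the topological one, which makes sense on any closed surface $D$.

A spin structure $\xi$ on $D$ pulls back under $df$ to a spin structure on $C\setminus f^{-1}\{z^i\}$. For curves $c$ in this complement,
\begin{equation}\label{pullback}
w(c)=w(f\circ c).\qquad\text{In particular, $w(c)=n\,w(\gamma)$ if $c$ covers $\gamma$ with degree $n$.}
\end{equation}
When the profiles are odd, (\ref{pullback}) and Lemma~\ref{extend} show that the pullback extends to a spin structure $\xi_f$ on $C$. If $\xi=\xi_N$ then $\xi_f=\xi_{N_f}$, because $N_f$ and $f^*N$ agree, together with their squaring maps, away from the ramification points. Theorem~\ref{AJ}c therefore gives
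\begin{equation}\label{sign}
\ep(f)\ =\ (-1)^{P(C,\,\xi_f)}.
\end{equation}
It also shows that every spin structure on $D$ has the form $\xi_N$ once a complex structure is chosen. So we may compute $H^{h,p}_{m^1,\dots,m^k}$ from (\ref{defH}) and (\ref{sign}) on any closed connected spin surface of genus $h$ and parity $p$.

\section{Cutting, gluing and the proof of Theorem~\ref{Main}}\label{section3}

Let $D$ be a closed connected surface of genus $h$ with marked points $z^1,\dots,z^k$. Using Theorem~\ref{AJ}a, we choose a simple closed curve $\gamma$ that avoids the marked points, and a spin structure $\xi$, as follows.
\begin{itemize}
\item For Theorem~\ref{Main}a, let $\gamma$ separate $D$ into a piece of genus $h_1$ containing $z^1,\dots,z^{k_0}$ and a piece of genus $h_2$ containing the other points. Take a standard basis disjoint from $\gamma$, and prescribe $q$ so that the pairs in the two pieces contribute $p_1$ and $p_2$ to (\ref{Arf}).
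\item For Theorem~\ref{Main}b, let $\gamma$ be the curve $a_1$ of a standard basis. Prescribe $q$ so that $q(a_1)=0$ and the other $h-1$ pairs contribute $p$ to (\ref{Arf}). This is possible because $h\geq2$ or $p=0$.
\end{itemize}
In both cases $\xi$ has parity $p$ and
\begin{equation}\label{wgamma}
w(\gamma)=1.
\end{equation}
Cutting along $\gamma$ gives a compact surface $D'$ whose boundary circles $\gamma_+$ and $\gamma_-$ are copies of $\gamma$. Cap them with disks centered at points $z^+$ and $z^-$ to get a closed surface $\bar D$. By (\ref{wgamma}) and Lemma~\ref{extend}, $\xi$ extends from $D\setminus\gamma$ to $\bar D$. Formula (\ref{Arf}) shows that $\bar D$ has two components, of types $(h_1,p_1)$ and $(h_2,p_2)$, in the first case, and is connected of type $(h-1,p)$ in the second.

For any partition $m$ of $d$, let ${\mathcal U}_m$ be the set of isomorphism classes of degree $d$ covers $u:C'\to D'$, with profile $m^i$ over $z^i$ and no other branching, for which each of $u^{-1}(\gamma_\pm)$ consists of circles of degrees $m_1,\dots,m_\ell$. There are two ways to close up such a cover.

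First, $u$ extends to a cover $\bar u:\bar C\to\bar D$ with profile $m$ over $z^+$ and $z^-$. The correspondence $u\mapsto\bar u$ is a bijection onto the isomorphism classes of covers of $\bar D$ with profiles $m^1,\dots,m^k,m,m$, and $\Aut(\bar u)=\Aut(u)$.

Second, each {\em gluing}, that is, each isomorphism $\phi:u^{-1}(\gamma_-)\to u^{-1}(\gamma_+)$ of coverings of $\gamma$, gives a cover $f_\phi:C_\phi\to D$. There are $|m|\,m!$ gluings, since circles of equal degree can be matched in $m!$ ways and two circles of degree $m_j$ can be identified in $m_j$ ways.

Every cover of $D$ is some $f_\phi$, and cutting it along $\gamma$ recovers $u$. An isomorphism $f_\phi\cong f_\psi$ is the same as an automorphism of $u$ that carries $\phi$ to $\psi$. Thus the covers that cut to $u$ are the orbits of $\Aut(u)$ on the set of gluings, and the stabilizer of $\phi$ is $\Aut(f_\phi)$. The orbit-stabilizer formula now gives
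\begin{equation}\label{count}
H^{h,p}_{m^1,\dots,m^k}\ =\ \sum_m\ \sum_{u\in{\mathcal U}_m}\ \frac{1}{|\Aut(u)|}\ \sum_\phi\ep(f_\phi),
\end{equation}
where $m$ runs over all partitions of $d$. The innermost sum is evaluated by the next theorem, which is proved in Sections~\ref{section4} and \ref{section5}.

\begin{theorem}\label{signs}
Let $u\in{\mathcal U}_m$.
\begin{itemize}
\item[(a)] If $m$ is odd, then $\ep(f_\phi)=\ep(\bar u)$ for every gluing $\phi$.
\item[(b)] If $m$ is even, then $\sum_\phi\ep(f_\phi)=0$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Theorem~\ref{signs}, equation (\ref{count}) becomes
$$
H^{h,p}_{m^1,\dots,m^k}\ =\ \sum_{m\ \mathrm{odd}}|m|\,m!\ \sum_{u\in{\mathcal U}_m}\frac{\ep(\bar u)}{|\Aut(\bar u)|}.
$$
When $\bar D$ is connected, the inner sum is $H^{h-1,p}_{m,m,m^1,\dots,m^k}$, which proves (b). When $\bar D$ has two components, $\bar u$ is a pair of covers, one of each component. Both $\ep$ and $|\Aut|$ are multiplicative, so the inner sum is the product that appears in (a).
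\end{proof}

\section{Parity for odd partitions}\label{section4}

\begin{lemma}\label{surgery}
Let $\alpha$ be a simple closed curve with $q(\alpha)=0$ on a closed spin surface $S$. Cut along $\alpha$ and cap the two boundary circles with disks. Then the spin structure extends from $S\setminus\alpha$ to the new surface $\bar S$, and it has the same parity there.
\end{lemma}

\begin{proof}
It extends by Lemma~\ref{extend}. If $\alpha$ is separating, a standard basis of $S$ disjoint from $\alpha$ is also a standard basis of $\bar S$, and the sum (\ref{Arf}) is unchanged. Otherwise, take a standard basis with $a_1=\alpha$. Deleting $a_1$ and $b_1$ leaves a standard basis of $\bar S$, and the deleted term $q(a_1)q(b_1)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{signs}a]
By (\ref{pullback}) and (\ref{wgamma}), the circles of $C_\phi$ over $\gamma$ have $q=m_j+1=0$. Applying Lemma~\ref{surgery} to each in turn gives a spin structure on $\bar C$ with the same parity as $\xi_{f_\phi}$. This structure is $\xi_{\bar u}$, by the uniqueness in Lemma~\ref{extend}, because both extend the pullback of $\xi$ by $u$. Now apply (\ref{sign}).
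\end{proof}

\section{Cancellation for even partitions}\label{section5}

Let $u\in{\mathcal U}_m$ with $m$ even, and fix a circle $\alpha\subset u^{-1}(\gamma_+)$ of even degree $n$. Choose a collar $A=(\R/\Z)\times[0,\delta]$ of $\gamma_+=(\R/\Z)\times\{0\}$ in $D'$ that contains no marked point. The component of $u^{-1}(A)$ containing $\alpha$ can be written as
$$
\tilde A=(\R/n\Z)\times[0,\delta],\qquad u(x,t)=(x\bmod 1,\ t).
$$
Let $\rho$ be the automorphism of the covering $u^{-1}(\gamma_+)$ that is $x\mapsto x+1$ on $\alpha$ and is the identity on the other circles.

\begin{lemma}\label{turn}
For every gluing $\phi$ we have $\ep(f_{\rho\phi})=-\ep(f_\phi)$.
\end{lemma}

\begin{proof}
Write $f=f_\phi$, and regard $\alpha$ as a curve in $C_\phi$. By (\ref{pullback}) and (\ref{wgamma}) we have $q(\alpha)=n+1=1$, so $\alpha$ is non-separating by Theorem~\ref{AJ}a. Choose a standard basis of $C_\phi$ that has $a_1=\alpha$ and avoids $f^{-1}\{z^i\}$. After shrinking $\delta$, we may assume that the curves $a_i,b_i$ with $i\geq2$ miss $\tilde A$, and that $b_1$ meets $\tilde A$ in a single arc, along which $\dot t>0$.

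Let $\lambda:[0,\delta]\to\R$ be a smooth function equal to $1$ near $0$ and to $0$ near $\delta$. Define a diffeomorphism $T$ of $C'$ by
$$
T(x,t)=(x+\lambda(t),\ t)\quad\text{on }\tilde A,\qquad T=\mathrm{id}\quad\text{elsewhere}.
$$
It restricts to $\rho$ over $\gamma_+$ and to the identity over $\gamma_-$. Hence it descends to a diffeomorphism $T:C_\phi\to C_{\rho\phi}$, and this carries our basis to a standard basis of $C_{\rho\phi}$. Put $f'=f_{\rho\phi}\circ T$. By (\ref{pullback}), the values of $w$ on a basis curve $c$ and on its image $Tc$ are $w(f\circ c)$ and $w(f'\circ c)$.

The maps $f$ and $f'$ agree outside $\tilde A$ and near its boundary. So the two values are equal for every basis curve other than $b_1$.

The velocities of $f\circ b_1$ and $f'\circ b_1$ differ only along the arc $b_1\cap\tilde A$. There they are two paths, with the same endpoints, in the set of vectors on $A$ that have positive $\partial_t$-component. This set is the product of $A$ with a half-plane. The loop formed by the two paths goes once around $A$, because $\lambda$ changes by $1$. Up to orientation, it is therefore homotopic to the field $\partial_t$ along $\gamma$, and a quarter turn deforms that field to $\dot\gamma$. Consequently
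$$
w(f'\circ b_1)\ =\ w(f\circ b_1)+w(\gamma)\ =\ w(f\circ b_1)+1.
$$
Thus $q(b_1)$ is the only value in (\ref{Arf}) that changes, and the sum changes by $q(a_1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{signs}b]
The map $\phi\mapsto\rho\phi$ permutes the gluings. By Lemma~\ref{turn}, the sum $\sum_\phi\ep(f_\phi)$ equals its own negative.
\end{proof}

This completes the proof of Theorem~\ref{Main}.

\section{A calculational example}\label{section6}

On a torus, Theorem~\ref{signs} can be checked directly from the definition of $\ep$. Let $D=\cx/\langle 1,i\rangle$ with no marked points, and let $\gamma$ be the image of the real axis. Let $N$ be the flat line bundle with holonomy $-1$ along the period $1$ and $+1$ along the period $i$. Then $(D,N)$ has type $(1,0)$ and $w(\gamma)=1$.

The $n$ gluings of the connected $n$-sheeted cover of the cylinder $D'$ give the tori
$$
f_j:\ \cx/\langle n,\ i+j\rangle\to D,\qquad j=0,\dots,n-1.
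$$
The bundle $f_j^*N$ has holonomies $(-1)^n$ and $(-1)^j$. It has $h^0=1$ if both are trivial, and $h^0=0$ otherwise. For odd $n$ all the signs are $+1$, which is the sign of the capped cover $z\mapsto z^n$ of ${\mathbb P}^1$. For even $n$ we get $\ep(f_j)=(-1)^{j+1}$, and these signs sum to zero.

\begin{remark}
In \cite[Section 10]{LP} the smoothings of a node of even multiplicity $n$ are indexed by the $n$-th roots of unity $\zeta$, and are paired by $\zeta\mapsto-\zeta$. In our terms that pairing is the half turn $\rho^{n/2}$, which multiplies the sign by $(-1)^{n/2}$. When $4$ divides $n$ it therefore preserves signs, as the example shows, and the single step $\rho$ is needed in its place. The vanishing of the total sum is as stated there.
\end{remark}

\end{document}
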